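\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\R{\mathbb R}\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}
\def\T{\mathcal T}\def\Sc{\mathcal S}\def\G{\mathcal G}\def\N{\mathcal N}
\def\hh{\mathrm H}\def\pp{\mathrm P}\def\aa{\mathfrak a}\def\one{\mathbf 1}
\def\eps{\epsilon}
\DeclareMathOperator{\cd}{cd}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal weights for conical square functions]{Conical square functions associated with elliptic operators: the optimal classes of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

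\begin{abstract}
Let $L$ be a divergence form elliptic operator with bounded complex coefficients. Martell and Prisuelos-Arribas proved that the conical square functions of its Heat and Poisson semigroups are bounded on $L^p(w)$ for Muckenhoupt and reverse H\"older classes determined by $p_-(L)$ and $p_+(L)$. We replace these classes by larger ones, which are the largest possible. Given $p_0$ and $q_0$, we characterize the weights for which the square functions are bounded for every $L$ with $p_-(L)<p_0$ and $p_+(L)>q_0$. The conditions compare the weighted and the unweighted Assouad codimensions of subsets of $\R^n$. Their necessity rests on a construction of operators whose solutions blow up at a prescribed rate on Cantor-like sets, while the solutions of the adjoint equation stay bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an elliptic operator $L$ has complex coefficients, its weak solutions may be unbounded, and its Heat semigroup may act on $L^p$ only for $p$ in an interval $(p_-(L),p_+(L))$ around $2$. Auscher \cite{A07} showed how this interval governs the harmonic analysis of $L$, and Auscher and Martell \cite{AM} attached classes of weights to it. Conical square functions are bounded in larger ranges than the semigroup \cite{AHM}. Their weighted theory is due to Martell and Prisuelos-Arribas \cite{MP1}, whose results we recall below.

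That theory has been extended to degenerate operators in \cite{CMP}, and the unweighted Poisson estimates to systems in \cite{AE}. The closest improvement known to us is due to Prisuelos-Arribas \cite{Pri}. For the weights considered in \cite{AM}, she lowers the range of the Heat square functions to the left endpoint of the interval where the semigroup is bounded on $L^p(w)$. That endpoint is not computed in terms of $w$.

The purpose of this paper is to find all the weights that can be reached from a knowledge of $p_-(L)$ and $p_+(L)$. The classes in \cite{MP1} reflect one property of solutions: they belong to $L^q$ for $q<p_+(L)$. This allows growth like $\dist(x,E)^{-c/q}$ near a set $E$ of codimension $c$. But solutions also have finite energy, which only allows $\dist(x,E)^{-(c-2)/2}$. We show that the second restriction produces new weights, and that there is no third one.

We now fix the setting. Let $n\ge3$; for $n\le2$ one has $p_-(L)=1$ and $p_+(L)=\infty$, and the results of \cite{MP1} cover all of $A_p$. A complex matrix $A\in L^\infty(\R^n)$ is \emph{elliptic} if $\re A(x)\xi\cdot\bar\xi\ge c|\xi|^2$ for some $c>0$, all $\xi\in\mathbb C^n$ and a.e.\ $x$. We write $L=-\dv(A\nabla)$, and $(p_-(L),p_+(L))$ is the largest open subinterval of $(1,\infty)$ on which $\{e^{-tL}\}_{t>0}$ is uniformly bounded. By \cite{A07}, $p_-(L)<\frac{2n}{n+2}$, $p_+(L)>\frac{2n}{n-2}$ and $p_-(L)'=p_+(L^*)$. Put
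$$
\A^\alpha F(x)=\Big(\iint_{|x-y|<\alpha t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad \A=\A^1 .
$$
With $F=(t^2L)^Ke^{-t^2L}f$, the \emph{Heat square functions of order $K$} are
$$
\Sc_{K,\hh}f=\A F\quad(K\ge1),\qquad \mathrm G_{K,\hh}f=\A(t\nabla_yF),\qquad \G_{K,\hh}f=\A(t\nabla_{y,t}F)\quad(K\ge0).
$$
The \emph{Poisson square functions} $\Sc_{K,\pp}$, $\mathrm G_{K,\pp}$, $\G_{K,\pp}$ are obtained on replacing $e^{-t^2L}$ by $e^{-t\sqrt L}$. We abbreviate $\Sc_\hh=\Sc_{1,\hh}$ and $\G_\hh=\G_{0,\hh}$. A weight is a locally integrable function that is positive a.e. Boundedness on $L^p(w)$ refers to the estimate for $f\in L^\infty_c$, with a constant that may depend on $L$.

By \cite[Theorems 1.12 and 1.13]{MP1}, the Heat square functions are bounded on $L^p(w)$ if
\begin{equation}\label{old1}
p>p_-(L)\quad\text{and}\quad w\in A_{p/p_-(L)},
\end{equation}
and the Poisson square functions of order $K$ are bounded if, in addition,
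\begin{equation}\label{old2}
p<p_+(L)^{K,*}\quad\text{and}\quad w\in RH_{(p_+(L)^{K,*}/p)'},\qquad\text{where }\ \tfrac1{q^{K,*}}=\big(\tfrac1q-\tfrac{2K+1}n\big)_+ .
\end{equation}

Our conditions use the lower Assouad codimension, see \cite{DILTV}. Given a doubling weight $v$ and a nonempty set $E\subset\R^n$, let $\cd_v(E)$ be the supremum of the $\beta\ge0$ for which
$$
v\big(\{x\in B:\dist(x,E)<\delta r_B\}\big)\le C_\beta\,\delta^\beta\,v(B)\qquad\text{for all balls $B$ and all }0<\delta<1 .
$$
For $v\equiv1$ we write $\cd(E)$, which is $n$ minus the Assouad dimension of $E$. Set
$$
\aa_q(c)=\min\Big\{\frac cq,\ \frac{c-2}2\Big\}.
$$
A doubling weight $v$ belongs to the class $\C(r,q,\kappa)$ if
\begin{equation}\label{class}
\cd_v(E)\ \ge\ r\,\big(\aa_q(\cd (E))-\kappa\big)\qquad\text{for every nonempty }E\subset\R^n .
\end{equation}

Our first result concerns the Heat semigroup. The choice $p_0=\frac{2n}{n+2}$ describes the weights that work for all elliptic operators.

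\begin{theorem}\label{thm:heat}
Let $1<p_0\le\frac{2n}{n+2}$ and $1<p<\infty$. Let $w$ be a weight and $T$ any one of the Heat square functions. The following are equivalent.

$(a)$ $T$ is bounded on $L^p(w)$ for every $L$ with $p_-(L)<p_0$.

$(b)$ $w\in A_p$ and $w^{1-p'}\in\C(p',p_0',0)$.
\end{theorem}

To prove that $(b)$ implies $(a)$, we show that if solutions of $L^*u=0$ grow too fast in $L^{p'}(w^{1-p'})$, then their peaks form a set that violates \eqref{class}. Conversely, from a set that violates \eqref{class} we build an operator for which $T$ is unbounded.

For the Poisson semigroup a second condition appears, now on $w$ itself.

\begin{theorem}\label{thm:poisson}
Let $1<p_0\le\frac{2n}{n+2}$, $\frac{2n}{n-2}\le q_0<\infty$ and $1<p<\infty$. Let $w$ be a weight and $T$ any one of the Poisson square functions of order $K$. The following are equivalent.

$(a)$ $T$ is bounded on $L^p(w)$ for every $L$ with $p_-(L)<p_0$ and $p_+(L)>q_0$.

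$(b)$ $w\in A_p$, $w^{1-p'}\in\C(p',p_0',0)$ and $w\in\C(p,q_0,2K+1)$.
\end{theorem}

As in \cite{MP1}, the positive part follows from Theorem \ref{thm:heat} and a comparison between the two families of square functions. That comparison, \cite[Theorem 1.15]{MP1}, also has an optimal form.

\begin{theorem}\label{thm:control}
Let $\frac{2n}{n-2}\le q_0<\infty$, $1\le p<\infty$ and $w\in A_\infty$. Let $T$ be any one of the Poisson square functions of order $K$. The following are equivalent.

$(a)$ $\|Tf\|_{L^p(w)}\lesssim\|\G_\hh f\|_{L^p(w)}$ for all $f\in L^2$ and every $L$ with $p_+(L)>q_0$.

$(b)$ $w\in\C(p,q_0,2K+1)$.

\noindent If $K\ge1$, then $(b)$ implies $(a)$ with $\Sc_\hh$ in place of $\G_\hh$.
\end{theorem}

\begin{remark}\label{rem}
Write $\sigma=w^{1-p'}$.

$(i)$ The theorems contain \eqref{old1} and \eqref{old2}. Indeed, \eqref{old1} gives $w\in A_{p/p_0}$ for some $p_0>p_-(L)$. By H\"older's inequality, $\sigma(F)/\sigma(B)\lesssim(|F|/|B|)^{p'/p_0'}$ for $F\subset B$, so $\cd_\sigma(E)\ge p'\cd(E)/p_0'$. Likewise, \eqref{old2} gives $\cd_w(E)\ge p\cd(E)/q_0^{K,*}\ge p(\cd(E)/q_0-2K-1)$ for some $q_0<p_+(L)$.

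$(ii)$ The improvement is strict for every $L$ with $p_-(L)>1$ and every $p>p_-(L)$. Covering a neighborhood of $E$ by small balls, one sees that
\begin{equation}\label{rd}
\sigma(\delta B)\lesssim\delta^{n-b}\sigma(B)\ \text{ for all $B$ and }\delta<1\quad\Longrightarrow\quad\cd_\sigma(E)\ge\cd(E)-b .
\end{equation}
For $w=|x_n|^\alpha$ with $0\le\alpha<p-1$, this applies with $b=\alpha/(p-1)$. Only sets with $\cd(E)>2$ matter in \eqref{class}. It follows that the Heat square functions are bounded on $L^p(w)$ when $\alpha<2(p/p_-(L)-1)$, which is twice the bound in \eqref{old1}. If $p\ge2$, they are bounded in the whole $A_p$ range $-1<\alpha<p-1$, for every $L$.

$(iii)$ Let $1<p\le2$. The Heat square functions are bounded on $L^p(w)$ for all elliptic operators if and only if $w\in A_p$ and $\sigma(\delta B)\le C_\beta\,\delta^\beta\sigma(B)$ for all $B$, $\delta<1$ and $\beta<p'(n-2)/2$. One implication follows from \eqref{rd}, and the other from Lemma \ref{lem:sets}$(a)$ with $N=1$.

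$(iv)$ Necessity refers to a class of operators; a particular operator may admit more weights. For the class $\{p_-(L)\le p_0\}$, Theorem \ref{thm:heat} leaves undecided the weights that satisfy $(b)$ for $p_0$ but for no larger exponent.
\end{remark}

The paper is organized as follows. Section \ref{sec:local} measures the growth of solutions by an exponent, and Section \ref{sec:trees} bounds that exponent under \eqref{class}. Section \ref{sec:tent} contains a change of angle formula for small apertures. The counterexamples are built in Section \ref{sec:sing}, and the theorems are proved in Section \ref{sec:proofs}.

\section{Off-diagonal estimates and local solutions}\label{sec:local}

Throughout, $v$ is a doubling weight. A dyadic cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $\D_k(Q)$ is the family of its dyadic subcubes of side $2^{-k}\ell(Q)$.

We use Caccioppoli's inequality and Meyers' estimate: for some $\eps_0>0$, depending only on $n$ and the ellipticity constants, gradients of solutions satisfy an interior reverse H\"older inequality from $L^2$ to $L^{2+\eps_0}$. From \cite{A07} we take the off-diagonal estimates
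$$
\|\one_FT_t(\one_Ef)\|_q\lesssim t^{-n(\frac12-\frac1q)}e^{-c\dist(E,F)^2/t^2}\|f\|_2 .
$$
They hold for $T_t=(t^2L)^je^{-t^2L}$ and $T_t=te^{-t^2L}\dv$ whenever $2\le q<p_+(L)$. The idea of reading semigroup bounds from local solutions goes back at least to \cite{A96}.

Given $1\le s\le\infty$ and numbers $c(R)\ge0$, put
$$
[c]_{k,Q}=\Big(\sum_{R\in\D_k(Q)}c(R)^s\,\frac{v(R)}{v(Q)}\Big)^{1/s},\qquad e_u(Q)=\ell(Q)\Big(\fint_{3Q}|\nabla u|^2\Big)^{1/2},
$$
with a maximum when $s=\infty$. Let $\Psi_k(s)$ be the supremum of $[e_u]_{k,Q}/e_u(Q)$ over all dyadic $Q$ and all nonconstant solutions $u\in W^{1,2}(3Q)$ of $Lu=0$. Then $\Psi_{k+l}\le\Psi_k\Psi_l$ and $\Psi_k\le2^{kn/2}$. Hence
$$
\gamma_L(s,v):=\lim_{k\to\infty}\tfrac1k\log_2\Psi_k(s)=\inf_k\tfrac1k\log_2\Psi_k(s)\in[-\infty,n/2].
$$
By H\"older's inequality, $\gamma_L(s,v)$ is nondecreasing in $s$ and $s\,\gamma_L(s,v)$ is convex. For $s=\infty$ the weight plays no role and we write $\gamma_L(\infty)$.

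A \emph{chain} on $3Q$ is a sequence $u_0,\dots,u_n\in L^2(3Q)$ such that $u_i\in W^{1,2}_{\rm loc}$ and $Lu_i=u_{i+1}$ in $3Q$ for $i<n$. Its size on a dyadic cube $R\subset Q$ is
$$
b(R)=\Big(\sum_{i=0}^n\ell(R)^{4i}\fint_{3R}|u_i|^2\Big)^{1/2}.
$$

\begin{lemma}\label{lem:chain}
$(a)$ If $\gamma>\max\{\gamma_L(s,v),0\}$, then $[b]_{k,Q}\lesssim2^{k\gamma}b(Q)$ for every chain. For $s<\infty$ this also holds for chains with values in a Hilbert space.

$(b)$ If $s<\infty$ and $\gamma_L(s,v)<0$, then $\big(\frac1{v(Q)}\int_Q|u_0|^sv\big)^{1/s}\lesssim b(Q)$.
\end{lemma}

\begin{proof}
Normalize $\ell(Q)=b(Q)=1$. Put $\varepsilon_i(k)=[e_{u_i}]_{k,Q}$ and $m_i(k)=[(\fint_{3R}|u_i|^2)^{1/2}]_{k,Q}$. Fix $\lambda\in(\gamma_L(s,v),\gamma)$ and $l$ with $\Psi_l\le2^{l\lambda}$. For $i<n$, Caccioppoli's inequality bounds $\varepsilon_i(1),\dots,\varepsilon_i(l)$.

Let $R\in\D_k(Q)$, $k\ge1$, and let $z\in W^{1,2}_0(3R)$ solve $Lz=u_{i+1}$. Then $e_z(R)\lesssim4^{-k}(\fint_{3R}|u_{i+1}|^2)^{1/2}$, and $u_i-z$ is a solution in $3R$. This gives the first of the inequalities
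$$
\varepsilon_i(k+l)\le2^{l\lambda}\varepsilon_i(k)+C4^{-k}m_{i+1}(k),\qquad m_i(k)\le C+C\sum_{1\le j\le k}\varepsilon_i(j).
$$
The second follows from Poincar\'e's inequality by telescoping averages. Thus $m_{i+1}(k)\lesssim2^{k\theta}$ implies
$$
\varepsilon_i(k)\lesssim k\,2^{k\max\{\lambda,\theta-2\}}\qquad\text{and}\qquad m_i(k)\lesssim2^{k\max\{\gamma,\theta-1\}}.
$$
Since $m_n(k)\le2^{kn/2}$, we obtain $m_i(k)\lesssim2^{k\max\{\gamma,\,i-n/2\}}$ for all $i$. This proves $(a)$ for scalar chains. In the Hilbert-valued case, apply the scalar estimate to a Gaussian combination of the coordinates and use the equivalence of Gaussian moments.

For $(b)$, take $\lambda<0$ and $\gamma=1$. Then $m_1(k)\lesssim2^k$, so $\varepsilon_0$ is summable and $m_0$ is bounded. Lebesgue's differentiation theorem and Fatou's lemma finish the proof.
\end{proof}

Apply part $(b)$ to $u_i=L^ie^{-t^2L}h$ and use the $L^2$ off-diagonal estimates. If $\gamma_L(s,v)<0$ and $t\approx\ell(Q)$, we get
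\begin{equation}\label{semi}
\Big(\frac1{v(Q)}\int_Q|e^{-t^2L}h|^sv\Big)^{1/s}\lesssim\sum_{\ell(Q')=\ell(Q)}e^{-c\dist(Q,Q')^2/t^2}\Big(\fint_{Q'}|h|^2\Big)^{1/2}.
\end{equation}
Summing in $Q$ when $v\equiv1$, we see in particular that
\begin{equation}\label{pplus}
2\le s<\infty\ \text{ and }\ \gamma_L(s,1)<0\quad\Longrightarrow\quad p_+(L)\ge s .
\end{equation}

The next lemma expresses the two restrictions mentioned in the introduction.

\begin{lemma}\label{lem:count}
Let $2\le q<p_+(L)$ and $c(\alpha)=\max\{q\alpha,(2+\eps_0)(1+\alpha)\}$. If $u$ is a nonconstant solution in $3Q$, $k\ge1$ and $\alpha\in\R$, then at most $C2^{k(n-c(\alpha))}$ cubes $R\in\D_k(Q)$ satisfy $e_u(R)\ge2^{k\alpha}e_u(Q)$.
\end{lemma}

\begin{proof}
Normalize $\ell(Q)=e_u(Q)=1$ and $\int_{3Q}u=0$. By Meyers' estimate, $\sum_R(2^ke_u(R))^{2+\eps_0}|R|\lesssim1$. By Caccioppoli's inequality, $\sum_Re_u(R)^q|R|\lesssim\int_{\frac52Q}|u|^q$. It remains to bound the last integral.

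Let $\chi\in C_c^\infty(3Q)$ equal $1$ on $\frac{11}4Q$. Then $L(\chi u)=g+\dv G$, where $g$ and $G$ vanish on $\frac{11}4Q$ and $\|g\|_2+\|G\|_2\lesssim1$. Write $\chi u=e^{-L}(\chi u)+\int_0^1e^{-\tau L}(g+\dv G)\,d\tau$. The off-diagonal estimates give $\|u\|_{L^q(\frac52Q)}\lesssim1$.
\end{proof}

\section{Trees and Assouad codimension}\label{sec:trees}

Let $k\in\mathbb N$ and $N\ge1$. A \emph{$(k,N)$-tree} of depth $m$ with root $Q$ consists of families $\T_j\subset\D_{kj}(Q)$, $0\le j\le m$, with $\T_0=\{Q\}$. Each cube of $\T_{j+1}$ lies in a cube of $\T_j$, and each cube of $\T_j$, $j<m$, contains between $1$ and $N$ cubes of $\T_{j+1}$, its \emph{children}. The cubes of $\T_m$ are the \emph{leaves}. If $F$ is their union, the \emph{mass} of the tree is $v(F)/v(Q)$.

Let $\Theta_m$ be the supremum of the masses of all $(k,N)$-trees of depth $m$. Since $\Theta_{m+m'}\le\Theta_m\Theta_{m'}$ and $v$ is doubling, there is $\beta=\beta_v(k,N)\in[0,\infty)$ with $\Theta_m=2^{-km\beta+o(m)}$.

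We shall \emph{prune} trees as follows. Suppose that, at certain levels, the children of each cube are divided into at most $M$ classes. Working upwards from the leaves, keep for each cube the class that carries most surviving mass. The mass decreases by at most a factor $M$ for each such level.

\subsection{Sets and trees}
We first place nearly extremal trees in disjoint annuli.

\begin{lemma}\label{lem:place}
Given $k$ and $N$, there are a point $x_*$ and $(k,N)$-trees $\T^i$, with roots $Q_i$ and depths $m_i\to\infty$, that have the following properties. Here $\delta_i=2^{-km_i}$ and $\ell_i=\ell(Q_i)$.

$(a)$ The mass of $\T^i$ is $\delta_i^{\,\beta+o(1)}$.

$(b)$ Either all cubes of all the trees contain $x_*$, or $\dist(x_*,Q_i)\ge\ell_i/\delta_i$ for all $i$.

$(c)$ The sets $W_i=B\big(x_{Q_i},\frac{\ell_i}{2\delta_i}\big)\setminus B\big(x_*,\frac{\delta_i\ell_i}{10}\big)$ satisfy $\sup_{W_i}|x-x_*|\to0$ or $\inf_{W_i}|x-x_*|\to\infty$.
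\end{lemma}

\begin{proof}
Call a sequence of trees extremal if the depths tend to infinity and $(a)$ holds. Consider such trees, of depth $m$, and levels $j<j'$ with $j'-j\gtrsim m$. Suppose that certain cubes of level $j$ carry at least half of the mass. Among the subtrees that start at one of these cubes and stop at level $j'$, take the one of largest mass $\mathfrak m$. The original mass is at most $2\,\Theta_j\,\mathfrak m\,\Theta_{m-j'}$, so these subtrees are again extremal. We use this repeatedly, and pass to subsequences without comment.

Start with extremal trees of depth $12m$. Keep the top third if the cubes of level $6m$ have side at least $1$, and a subtree from the bottom third otherwise. We get extremal trees of depth $4m$ for which either the sides of the leaves tend to $\infty$, or the sides of the roots tend to $0$. If the roots shrink to a point, call it $x_*$. Otherwise put $x_*=0$; in that case the sides of the leaves, or the distances from the roots to $0$, tend to $\infty$.

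Call a cube $R$ of level $2m$ near if $\dist(x_*,R)\le\ell(R)$. Suppose first that the near cubes carry half of the mass. There are at most $5^n$ of them. By doubling, the dyadic cubes that contain $x_*$ and have the sides of levels $0,\dots,2m$ then form an extremal tree. Keep its levels $m,\dots,2m$.

In the remaining case, pass to an extremal subtree that starts at a cube of level $2m$ which is not near, and then to a subtree of it with levels $3m,\dots,4m$. In both cases $(b)$ and $(c)$ follow from the construction.
\end{proof}

Given $0<\eta<1/4$, part $(c)$ allows us to pass to a subsequence that is \emph{$\eta$-separated}. This means that $W_i\subset\{r_i\le|x-x_*|\le R_i\}$, where either $R_{i+1}\le\eta r_i$ for all $i$, or $R_i\le\eta r_{i+1}$ for all $i$. We may also assume that every leaf of $\T^i$ meets $W_i$.

\begin{lemma}\label{lem:sets}
$(a)$ Take an $\eta$-separated sequence as above, and form a set $E$ by choosing one point of $W_i$ in each leaf of each $\T^i$. Then $\cd(E)\ge n-\frac1k\log_2N$ and $\cd_v(E)\le\beta_v(k,N)$.

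$(b)$ If $E$ is any nonempty set and $0<c<\cd(E)$, then $\beta_v(k,2^{k(n-c)})\le\cd_v(E)$ for all large $k$.
\end{lemma}

\begin{proof}
$(a)$ The leaves of $\T^i$ lie within $\sqrt n\,\delta_i\ell_i$ of $E$, which gives the bound for $\cd_v(E)$. Put $d=\frac1k\log_2N$, and let $B$ be a ball of radius $r$. The $\delta r$-neighborhood of $E\cap W_i$ meets $B$ in measure at most $C\delta^{n-d}|B|$, uniformly in $i$. The points of $E\cap B(x_*,\delta r)$ contribute at most $C\delta^n|B|$. If $2B$ meets two annuli, then $2B\subset B(x_*,Cr)$. Hence at most $C\log(2/\delta)$ annuli meet $2B\setminus B(x_*,\delta r)$, and $\cd(E)\ge n-d$.

$(b)$ Consider the dyadic cubes $R$ with $\dist(R,E)<\ell(R)$. This family is closed under taking ancestors. For large $k$, each of its cubes contains at most $2^{k(n-c)}$ members that are $k$ generations smaller. Therefore $\{x\in Q:\dist(x,E)<2^{-km}\ell(Q)\}$ has $v$-measure at most $\Theta_mv(Q)$. Since $v$ is doubling, the claim follows.
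\end{proof}

\subsection{The growth of solutions}
The next proof uses the principle, familiar from multifractal analysis (see for instance \cite{Shm}), that a single growth rate dominates wherever an $L^s$ spectrum is differentiable.

\begin{proposition}\label{prop:growth}
Let $1\le r<\infty$, $\kappa\ge0$ and $2\le q_0<p_+(L)$. If $v\in\C(r,q_0,\kappa)$, then $\gamma_L(s,v)<\kappa$ for some $s\in(r,\infty)$.
\end{proposition}

\begin{proof}
Write $\aa=\aa_{q_0}$. By Lemma \ref{lem:sets}$(a)$,
\begin{equation}\label{treehyp}
\beta_v(k,N)\ge r\big(\aa(n-\tfrac1k\log_2N)-\kappa\big)\qquad\text{for all }k,N .
\end{equation}
Suppose that $P(s):=s\,\gamma_L(s,v)\ge s\kappa$ for all $s>r$. Let $s>r$ be a point where the convex function $P$ is differentiable, and put $\alpha=P'(s)$. Since $P(s)/s$ is nondecreasing and at most $n/2$, we have $0\le\alpha\le n/2$. Fix $q\in(q_0,p_+(L))$ and let $c(\cdot)$ be as in Lemma \ref{lem:count}. We claim that
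\begin{equation}\label{claim}
r\big(\aa(c(\alpha))-\kappa\big)\le s\alpha-P(s).
\end{equation}
Since $c(\alpha)\ge2$, we have $\aa(c(\alpha))\ge\alpha+\eps_1$ with $\eps_1=\min\{\frac2{q_0}-\frac2q,\frac{\eps_0}2\}>0$. So \eqref{claim} gives $P(s)\le r\kappa+(s-r)n/2-r\eps_1$. For $s$ close to $r$ this is a contradiction.

To prove \eqref{claim}, fix $0<\eta<1$. Choose $0<h<s-r$ with $P(s\pm h)\le P(s)\pm h\alpha+h\eta/2$, and put $\delta=h\eta^2/8$. Take $k\ge\max\{2/\delta,1/\eta\}$ so large that $\Psi_k(s')^{s'}\le2^{k(P(s')+\delta)}$ for $s'\in\{s,s\pm h\}$.

Given a solution $u$ and $R\in\D_k(Q)$, put $x_R=e_u(R)/e_u(Q)$. Call the step from $Q$ to $R$ \emph{regular} if $2^{k(\alpha-\eta)}\le x_R\le2^{k(\alpha+\eta)}$. For an irregular step, $x_R^s\le x_R^{s+h}2^{-kh(\alpha+\eta)}+x_R^{s-h}2^{kh(\alpha-\eta)}$. Hence
\begin{equation}\label{steps}
\sum_{R}x_R^s\,\frac{v(R)}{v(Q)}\le2^{k(P(s)+\delta)},\qquad
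\sum_{R\text{ irregular}}x_R^s\,\frac{v(R)}{v(Q)}\le2^{1-kh\eta/2}\,2^{k(P(s)+\delta)} .
\end{equation}

For each $m$ there are $Q$ and $u$ with $e_u(Q)=1$ and $[e_u]_{km,Q}^s\ge\frac122^{kmP(s)}$. Classify the cubes $R\in\D_{km}(Q)$ with $e_u(R)>0$ by the set $I\subset\{1,\dots,m\}$ of irregular steps on the way from $Q$ to $R$. One class contributes at least $2^{-m-1}2^{kmP(s)}$ to $[e_u]_{km,Q}^s$. Comparing with \eqref{steps}, we get $|I|(kh\eta/2-1)\le km\delta+m+1$, and so $|I|\le\eta m$.

In this class, $e_u(R)\le2^{km(\alpha+\eta+\eta n/2)}$. Therefore its union has $v$-measure at least $2^{km(P(s)-s\alpha-C\eta)}v(Q)$, with $C=C(n,s)$. Prune so that only one child is kept at the levels in $I$. This costs a factor of at most $2^{kn\eta m}$. By Lemma \ref{lem:count}, the result is a $(k,N)$-tree with $N=C2^{k(n-c(\alpha-\eta))}$. As $m$ is arbitrary, $\beta_v(k,N)\le s\alpha-P(s)+C\eta$. Insert this in \eqref{treehyp} and let $\eta\to0$ to obtain \eqref{claim}.
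\end{proof}

\section{Tent spaces}\label{sec:tent}

Let $w\in A_\infty$, $0<p<\infty$ and $f\in L^2$, and put
$$
\N_\hh f(x)=\sup_{|x-y|<t}\Big(\fint_{B(y,t)}|e^{-t^2L}f|^2\Big)^{1/2}.
$$
We shall use three known estimates. They are \cite[Proposition 3.2]{MP1}, \cite[Theorem 1.14]{MP1} and \cite[Proposition 7.2]{MP2}, respectively:
\begin{gather}
\|\A^\alpha F\|_{L^p(w)}\lesssim\alpha^D\|\A F\|_{L^p(w)}\qquad(\alpha\ge1,\ D=D(n,p,w)),\label{angle}\\
\|\Sc_{K,\hh}f\|_{L^p(w)}+\|\G_{K,\hh}f\|_{L^p(w)}\lesssim\|\Sc_\hh f\|_{L^p(w)}\qquad(K\ge1),\label{heatcomp}\\
\|\G_\hh f\|_{L^p(w)}\lesssim\|\N_\hh f\|_{L^p(w)}.\label{SN}
\end{gather}
Note also that $\Sc_\hh f\le\frac12\G_\hh f$ and $\mathrm G_{K,\hh}f\le\G_{K,\hh}f$. For Heat extensions, the change of angle towards small apertures is governed by $\gamma_L$.

\begin{proposition}\label{prop:small}
Let $w\in A_\infty$, $1\le p<s<\infty$ and $\gamma>\max\{\gamma_L(s,w),0\}$. If $K\ge1$, $f\in L^2$ and $H=(t^2L)^Ke^{-t^2L}f$, then
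$$
\|\A^\alpha H\|_{L^p(w)}\lesssim\alpha^{n/2-\gamma}\|\Sc_\hh f\|_{L^p(w)},\qquad0<\alpha\le1 .
$$
\end{proposition}

\begin{proof}
Let $2^{-j-1}<\alpha\le2^{-j}$; we may assume $j\ge1$. For each dyadic $Q$, regard $(L^iH)_{0\le i\le n}$ as a chain with values in $L^2((\ell(Q)/2,\ell(Q)),dt/t)$, and let $b_Q$ be its size. Put
$$
h=\Big(\sum_Qb_Q(Q)^2\one_Q\Big)^{1/2},\qquad\lambda_Q=\sum_{R\in\D_j(Q)}b_Q(R)\one_R,\qquad\Lambda=\Big(\sum_Q\lambda_Q^2\Big)^{1/2}.
$$
Then $\alpha^{-n/2}\A^\alpha H\lesssim\Lambda$, and $\|h\|_{L^p(w)}\lesssim\|\Sc_\hh f\|_{L^p(w)}$ by \eqref{angle} and \eqref{heatcomp}. Since $\gamma$ can be decreased slightly, it suffices to prove $\|\Lambda\|_{L^p(w)}\lesssim j^22^{j\gamma}\|h\|_{L^p(w)}$. We may restrict all sums to finitely many $Q$. By bounded overlap and Lemma \ref{lem:chain}, for $R\subset Q$ and $l\ge0$,
\begin{equation}\label{two}
\sum_{R'\in\D_l(R)}b_Q(R')^2|R'|\lesssim b_Q(R)^2|R|,\qquad[b_Q]_{l,R}\lesssim2^{l\gamma}b_Q(R).
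\end{equation}
Here the bracket is taken with respect to $w$ and any exponent not exceeding $s$.

\emph{Case $p\ge2$.} Let $M_w$ be the dyadic maximal operator with respect to $w$, and $\theta=(s/2)'$. For $g\ge0$, H\"older's inequality and \eqref{two} give
$$
\int\Lambda^2g\,w\lesssim4^{j\gamma}\int h^2\,M_w(g^\theta)^{1/\theta}\,w .
$$
Since $\theta<(p/2)'$, the estimate follows by duality.

\emph{Case $p<2$.} We use stopping cubes for $\log w\in\mathrm{BMO}$. Begin with the maximal cubes of our finite family. Inside each selected cube $P$, select the maximal dyadic cubes $R$ with $|\fint_R\log w-\fint_P\log w|>2\|\log w\|_{\rm BMO}$. They cover at most half of $P$. Let $\mathcal P$ be the resulting family. Since $w\in A_\infty$, there are disjoint sets $E_P\subset P$ with $w(E_P)\gtrsim w(P)$, and $\fint_Rw\approx\exp\fint_R\log w$ for all $R$.

Let $\Pi(Q)$ be the partition of $Q$ formed by the maximal cubes of $\D_j(Q)\cup\{P\in\mathcal P:P\subsetneq Q\}$. For $P\in\Pi(Q)$, no stopping cube lies strictly between $P$ and $Q$, so $\fint_Pw\approx\fint_Qw$. Put $\tilde\lambda_Q=\sum_{P\in\Pi(Q)}b_Q(P)\one_P$ and $\tilde\Lambda=(\sum_Q\tilde\lambda_Q^2)^{1/2}$. The first inequality in \eqref{two}, applied to each of the $j$ generations, yields
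$$
\int\tilde\lambda_Q^2\,w\lesssim j\,b_Q(Q)^2w(Q).
$$

Given $\tau>0$, call $Q$ low if $\sum_{Q'\supset Q}b_{Q'}(Q')^2\le\tau^2$. Only low cubes meet $\{h\le\tau\}$, and $\sum_{Q\text{ low}}b_Q(Q)^2\one_Q\le\min\{h,\tau\}^2$. Hence
$$
w\{\tilde\Lambda>\sqrt j\,\tau\}\le w\{h>\tau\}+C\tau^{-2}\int\min\{h,\tau\}^2\,w .
$$
Integrating against $\tau^{p-1}d\tau$, we get $\|\tilde\Lambda\|_{L^p(w)}\lesssim\sqrt j\,\|h\|_{L^p(w)}$.

Finally, $\lambda_Q=\tilde\lambda_Q$ outside the cubes of $\Pi(Q)\cap\mathcal P$. For such a cube $P$, the second inequality in \eqref{two} gives
$$
\int_P\lambda_Q^p\,w\lesssim2^{j\gamma p}b_Q(P)^pw(P)\lesssim2^{j\gamma p}\int_{E_P}\tilde\Lambda^p\,w .
$$
Each $P$ occurs for at most $j$ cubes $Q$. Since $p/2<1$, we conclude that $\int\Lambda^pw\lesssim j\,2^{j\gamma p}\int\tilde\Lambda^pw$.
\end{proof}

\section{Operators with singular solutions}\label{sec:sing}

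Throughout this section $Z(x)=x_1+ix_2$. The \emph{energy measure} of a solution $u$ for the matrix $A$ is $d\mu_u=\re(A\nabla u\cdot\overline{\nabla u})\,dx$. A diffeomorphism $\Phi$ transforms $u$ into $u\circ\Phi^{-1}$, which is a solution for
$$
\Phi_*A=\Big(\frac{D\Phi\,A\,D\Phi^T}{|\det D\Phi|}\Big)\circ\Phi^{-1}.
$$
This transformation preserves energy and commutes with adjoints. It is the device used for cloaking in \cite{GLU}. For systems, solutions with large singular sets were constructed in \cite{JMS}. Here we must also control all the other solutions.

\subsection{Two local lemmas}
The first lemma provides an inclusion that is invisible to $Z$, amplifies it without loss of energy, and blocks all solutions of the adjoint equation. Its inner part is a variant of the twisted radial examples of Frehse \cite{Fr} and Mooney \cite{Mo}.

\begin{lemma}\label{lem:cell}
Given $\lambda,\varepsilon>0$, there are a smooth elliptic matrix $A_0$ and a smooth solution $U_0$ of $\dv(A_0\nabla U_0)=0$ in $\R^n$ with the following properties.

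$(a)$ For $|x|\ge1$, $A_0=I$ and $U_0=Z$. For $|x|\le\frac18$, $A_0=\lambda^{-2}I$ and $U_0=m_0Z$, where $m_0$ is a constant with $|m_0|=\lambda$.

$(b)$ If $A$ is elliptic and equals $A_0$ outside $B(0,\frac14)$, then every solution of $\dv(A^*\nabla u)=0$ in $B(0,1)$ satisfies $\mu_u(B(0,\frac14))\le\varepsilon\,\mu_u(B(0,1))$.
\end{lemma}

\begin{proof}
Write $r=|x|$ and $\omega=x/r$.

\emph{Step 1: the ball $r\le\frac14$.} Take a real $\eta\in C_c^\infty(\frac18,\frac14)$, not identically zero, and $\tau\in\R$. Put $\psi_0=r^{n-1}+i\eta$ and $W=r\psi_0$. Define $m(r)$ by $m'=i\tau\eta Wm$ and $m(\frac14)=1$. Then $\log|m(0)|=\tau\int r\eta^2dr$, so we can choose $\tau$ with $|m(0)|=\lambda$. The functions $\varphi=rm$ and $\psi=\psi_0/\bar m$ satisfy
$$
\psi\,\overline{\varphi'}=\psi_0-i\tau\eta|W|^2,\qquad\psi'\,\bar\varphi=r\psi_0'+i\tau\eta|W|^2 .
$$
The real parts are $r^{n-1}$ and $(n-1)r^{n-1}$. Therefore
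$$
\alpha_1=\frac{\psi}{r^{n-1}\varphi'}\qquad\text{and}\qquad\alpha_2=\frac{\psi'}{(n-1)r^{n-3}\varphi}
$$
are smooth and have positive real parts. Both equal $|m|^{-2}$ off the support of $\eta$. Set $A_0=\alpha_1\,\omega\otimes\omega+\alpha_2(I-\omega\otimes\omega)$ and $U_0=mZ=\varphi(r)Z(\omega)$. The equation for $U_0$ reads $(r^{n-1}\alpha_1\varphi')'=(n-1)r^{n-3}\alpha_2\varphi$, and it holds by construction.

\emph{Step 2: the region $r\ge\frac14$.} Here $U_0=Z$. Let $0<\alpha_0\le\frac12$. Choose a smooth $\alpha(r)>0$ that equals $1$ for $r\le\frac14$ and $r\ge1$, is nonincreasing on $[\frac14,\frac12]$, equals $\alpha_0$ on $[\frac12,\frac34]$, and satisfies $\int_0^1r^n\alpha'\,dr=0$. Put $g(r)=-r^{-n-1}\int_0^rs^n\alpha'(s)\,ds$. Then $g$ is supported in $[\frac14,1]$, and $g\ge4^{-n-1}$ on $[\frac12,\frac34]$.

Let $\vartheta(r)\ge0$ be smooth and positive exactly on $(\frac14,\frac12)$. Let $\Pi$ be the orthogonal projection of $\mathbb C^n$ onto $(\nabla Z)^\perp$, and $X=(-x_2,x_1,0,\dots,0)$. For $t>0$ set
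$$
A_0=\alpha I-ig\,(\omega\otimes X+X\otimes\omega)+t\,\vartheta\,\Pi .
$$
The middle term is skew-Hermitian, so $A_0$ is elliptic. Since $X\cdot\nabla Z=iZ$,
$$
\dv(A_0\nabla Z)=Z\,r^{-n-1}\big(r^n\alpha'+(r^{n+1}g)'\big)=0 .
$$
This proves $(a)$.

\emph{Step 3.} Fix $\alpha_0$ with $\varepsilon\exp(4^{-n-1}/\alpha_0)>1$. We claim that $(b)$ holds for large $t$. Otherwise there are $t\to\infty$ and adjoint solutions $u_t$ with $\mu_{u_t}(B(0,1))=1$ and $\mu_{u_t}(B(0,\frac14))\ge\varepsilon$. After subtracting constants, a subsequence converges to some $u$, weakly in $W^{1,2}(\{\frac14<r<\frac34\})$ and smoothly inside $\Sigma=\{\frac12<r<\frac34\}$. For $\frac12<r<\frac34$, put
$$
J_u(r)=\re\int_{|x|=r}\bar u\,(\alpha_0\partial_ru+ig\,X\cdot\nabla u).
$$
Since $J_{u_t}(r)=\mu_{u_t}(B(0,r))$, we have $\varepsilon\le J_u\le1$. The net flux of $u$ through these spheres vanishes, so adding a constant to $u$ does not change $J_u$.

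Expand $u=\sum_ju_j$ in Fourier modes, $X\cdot\nabla u_j=iju_j$. In the shell $\{\frac14<r<\frac12\}$ we have $\Pi\nabla u=0$, so $u$ is locally a holomorphic function of $Z$ alone. Hence $u_j=c_jZ^j$ there. As $n\ge3$, the shell meets $\{Z=0\}$, which forces $c_j=0$ for $j<0$. We may assume $c_0=0$.

Put $u_+=\sum_{j\ge1}u_j$ and $u_-=u-u_+$. Both solve the adjoint equation in $\Sigma$. Moreover $J_u=J_{u_+}+J_{u_-}$ and $J_{u_\pm}'=\alpha_0\int_{|x|=r}|\nabla u_\pm|^2$. Since $u_-$ has zero trace on $r=\frac12$, we have $J_{u_-}(\frac12+)=0$. Thus $J_{u_+}(\frac12+)\ge\varepsilon$ and $J_{u_+}\le1$. On the other hand,
$$
J_{u_+}\le\int_{|x|=r}\big(\alpha_0|u_+||\nabla u_+|-g|u_+|^2\big)\le\frac{\alpha_0}{4g}\,J_{u_+}'\le4^n\alpha_0\,J_{u_+}' .
$$
Integrating over $(\frac12,\frac34)$ gives $\varepsilon\exp(4^{-n-1}/\alpha_0)\le1$, a contradiction.
\end{proof}

The second lemma says that small inclusions on a lattice cannot focus energy. Its constants do not depend on the ellipticity of $A$.

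\begin{lemma}\label{lem:dilute}
Given $0<\eps<1$, there are $\theta\in(0,\frac18)$ and $C$, depending only on $n$ and $\eps$, with the following property. Let $0<h<\frac14$, and let $A$ be elliptic and equal to $I$ outside the balls $B(y,\theta h)$, $y\in h\mathbb Z^n$. Then every solution $u$ in $B(0,1)$ satisfies
$$
\mu_u(B(x,h))\le Ch^{n-\eps}\mu_u(B(0,1)),\qquad|x|\le\tfrac12 .
$$
\end{lemma}

\begin{proof}
Write $\mu=\mu_u$ and $D_y=B(y,2\theta h)$. All constants below depend only on $n$. Let $\theta h\le r\le h/4$. Test the equation with $\chi^2(u-c)$, where $\nabla\chi$ is supported in $B(y,2r)\setminus B(y,r)$. Since $A=I$ in this annulus, $\mu(B(y,r))\le C\mu(B(y,2r)\setminus B(y,r))$. By hole-filling, there is $\gamma=\gamma(n)>0$ with
\begin{equation}\label{hole}
\mu(D_y)\le C\theta^\gamma\mu(B(y,h/2)).
\end{equation}

Let $\chi_y\in C_c^\infty(D_y)$ be a standard cutoff equal to $1$ on $\frac12D_y$. Given $\varphi$, put $\tilde\varphi=\varphi-\sum_y\chi_y\big(\varphi-\fint_{D_y\setminus\frac12D_y}\varphi\big)$. Then $\tilde\varphi$ is constant on each $\frac12D_y$, and $\|\nabla\tilde\varphi\|_{L^2(D_y)}\le C\|\nabla\varphi\|_{L^2(D_y\setminus\frac12D_y)}$.

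Let $B=B(x,r)$ with $h\le r\le\frac14$, and $\varphi\in W_0^{1,2}(B)$. Since $A=I$ wherever $\nabla\tilde\varphi\ne0$, we have $\int\nabla u\cdot\overline{\nabla\tilde\varphi}=0$. Outside the balls $D_y$ we have $\tilde u=u$ and $\tilde\varphi=\varphi$. So \eqref{hole} gives
$$
\Big|\int\nabla\tilde u\cdot\overline{\nabla\varphi}\Big|\le C\theta^{\gamma/2}\mu(2B)^{1/2}\|\nabla\varphi\|_2 .
$$
Compare $\tilde u$ with its harmonic replacement in $B$ and use \eqref{hole} again. This yields $\mu(\tau B)\le C(\tau^n+\theta^\gamma)\mu(2B)$ for $0<\tau<1$. Choose $\tau$, and then $\theta$, so that $C(\tau^n+\theta^\gamma)\le(\tau/2)^{n-\eps}$, and iterate.
\end{proof}

\subsection{The construction}
For a dyadic cube $R$ put $B_R=B(x_R,2\sqrt n\,\ell(R))$, so that $R\subset\frac14B_R$ and $3R\subset B_R$.

\begin{proposition}\label{prop:sing}
Let $E_0\ne\emptyset$, $2\le q_0<\infty$ and $0<a<\aa_{q_0}(\cd(E_0))$. For every sufficiently small $\eps>0$ there is an elliptic operator $L$ with
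$$
p_-(L)=1,\qquad p_+(L)>q_0,\qquad\gamma_L(\infty)\le a+2\eps,
$$
that has the following property. For arbitrarily small $\delta$ there is a tree with root $Q$, leaves of side $\delta\ell(Q)$ and $v$-mass at least $\delta^{\cd_v(E_0)+\eps}$, such that:

$(a)$ $A=I$ in $\widehat B\setminus B_Q$, where $\widehat B=B(x_Q,\ell(Q)/(2\delta))$.

$(b)$ There is a solution $U$ of $LU=0$ in $\widehat B$ with $U=Z$ outside $B_Q$. On at least half of each leaf $R$, $U=c_R+M_RZ$ with constants $c_R$ and $|M_R|=\delta^{-1-a}$.
\end{proposition}

\begin{proof}
Choose $c<\cd(E_0)$ with $a<\aa_{q_0}(c)$. Then choose $q>q_0$ and $\eps$ small, with $q(a+3\eps)<c$. Let $k$ be large and $N=2^{k(n-c)}$. By Lemma \ref{lem:sets}$(b)$, $\beta_v(k,N)\le\cd_v(E_0)$.

Take the trees of Lemma \ref{lem:place} and prune them, so that the children of each cube have lattice positions that are congruent modulo $10n$. For large $k$ and $i$, the masses remain at least $\delta_i^{\cd_v(E_0)+\eps}$. If $R'$ runs over the children of $R$, the closed balls $B_{R'}$ are now disjoint and contained in $\frac12B_R$.

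\emph{Step 1: one block.} Normalize $B_R=B(0,1)$, so that the balls $B_{R'}$ have radius $2^{-k}$. With $\theta$ from Lemma \ref{lem:dilute}, put
$$
\tau=2^{-2k(1+a)/n},\qquad h=\frac{8\cdot2^{-k}}{\theta\tau}=\frac8\theta\,2^{-k(n-2-2a)/n}.
$$
Since $c>2+2a$, for large $k$ the set $h\mathbb Z^n\cap B(0,\frac14)$ has at least $N$ points. Assign distinct points $y$ of this set to the children $R'$. In each ball $B(y,\theta h)$ insert a rescaled copy of the matrix of Lemma \ref{lem:cell}, with $\lambda=\tau^{1-n/2}$ and $\varepsilon=2^{-kn}$. Use $I$ elsewhere, and call the result $A'$. It has a solution that equals $Z$ outside these balls and $\text{const}+m_0Z$ in each core $B(y,\theta h/8)$.

Let $\Phi$ be a diffeomorphism that is the identity outside $B(0,\frac34)$ and maps each core onto the corresponding $B_{R'}$ by $x\mapsto x_{R'}+\tau(x-y)$. It is obtained by shrinking the cores, moving them along disjoint arcs, and expanding them. The \emph{block} is $\Phi_*A'$. It is smooth and equals $I$ outside $\frac34B_R$. On each $B_{R'}$ it equals $\tau^{2-n}\lambda^{-2}I=I$. It has a solution that equals $Z$ outside $\frac34B_R$ and $\text{const}+MZ$ on each $B_{R'}$, where $|M|=\lambda/\tau=2^{k(1+a)}$.

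Now modify the block inside the balls $B_{R'}$ in any elliptic way. Put $\nu=n-2-2a-2\eps$ and $\nu^*=n-\eps$. Pulling back by $\Phi$, Lemma \ref{lem:dilute} gives, for large $k$,
\begin{equation}\label{block}
\mu_u(B_{R'})\le Ch^{n-\eps}\mu_u(B_R)\le2^{-k\nu}\mu_u(B_R)
\end{equation}
for all solutions $u$ in $B_R$. By Lemma \ref{lem:cell}$(b)$, adjoint solutions satisfy $\mu_u(B_{R'})\le2^{-k\nu^*}\mu_u(B_R)$.

We now fix $k$. There are finitely many configurations of children, and we fix one block for each. Thus ellipticity and smoothness bounds are uniform from now on.

\emph{Step 2: one tree.} Define $A_i$ by starting from $I$ and inserting the appropriate block in $B_R$ for each cube $R$ of $\T^i$ that is not a leaf, from the root downwards. At each insertion, the solution built so far has the form $\text{const}+M'Z$ on $B_R$, and we replace $Z$ there by the solution of the block. We obtain a solution $U_i$ that equals $Z$ outside $B_{Q_i}$. On $B_R$, for each leaf $R$, it equals $c_R+M_RZ$ with $|M_R|=\delta_i^{-1-a}$.

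We claim that, uniformly in $i$, solutions for $A_i$ in a ball $B(x,r)$ satisfy
\begin{equation}\label{morrey}
\int_{B(x,r')}|\nabla u|^2\le C\Big(\frac{r'}r\Big)^\nu\int_{B(x,r)}|\nabla u|^2,\qquad0<r'<r,
\end{equation}
and that adjoint solutions satisfy the same with $\nu^*$. It suffices to check this separately on three ranges of radii. Let $r_0$ be the radius of $B_{Q_i}$ plus $|x-x_{Q_i}|$. Above $r_0$, apply Lemma \ref{lem:dilute} with a single inclusion centered at $x$. Next, the balls $B_R$ with $x\in\frac78B_R$ form a nested sequence, and along their radii we iterate \eqref{block}. Finally, let $r_1$ be the smallest of these radii, or $r_1=r_0$ if there is none. On a ball around $x$ of radius comparable to $r_1$ we have $|\nabla A_i|\lesssim1/r_1$. So below $r_1$, interior gradient bounds give \eqref{morrey} with exponent $n$.

\emph{Step 3: all the trees.} By Lemma \ref{lem:place}$(b)$, $A_i-I$ is supported in $W_i$ for large $i$. Pass to an $\eta$-separated subsequence and put $A=I+\sum_i(A_i-I)$. Property $(a)$ is clear.

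In any ball $B(x,r)$, the matrix $A$ differs from some $A_i$ on a set of measure at most $C\eta^nr^n$; take the outermost annulus that meets the ball, if there is one. Compare a solution $u$ with the solution for $A_i$ in $B(x,r/2)$ that has the same boundary values. By Meyers' estimate and \eqref{morrey}, there is $\eps_2>0$ with
$$
\int_{B(x,\tau r)}|\nabla u|^2\le C(\tau^\nu+\eta^{\eps_2})\int_{B(x,r)}|\nabla u|^2,\qquad0<\tau<1 .
$$
For small $\eta$, iteration gives \eqref{morrey} for $A$ with exponent $\nu-\eps$. In the same way it holds for $A^*$ with exponent $\nu^*-\eps$. Hence $\gamma_L(\infty)\le a+2\eps$ and $\gamma_{L^*}(\infty)\le-1+\eps<0$. By \eqref{pplus}, $p_+(L^*)=\infty$, that is, $p_-(L)=1$.

Let $E$ be the set of Lemma \ref{lem:sets}$(a)$, so that $\cd(E)\ge c$. Every cube of every tree meets $E$, so $|\nabla A(x)|\lesssim1/\dist(x,E)$. Let $u$ be a solution in $3Q$, with $\ell(Q)=e_u(Q)=1$. Let $R\in\D_l(Q)$ satisfy $\min\{1,\ell(R)+\dist(R,E)\}\approx2^{-j}$. Use the bound for $\gamma_L(\infty)$ down to scale $2^{-j}$, and interior gradient bounds below it. This gives $e_u(R)\lesssim2^{j(a+3\eps)}2^{j-l}$. For any $c'<c$, these cubes have total measure $\lesssim2^{-jc'}$. Since $q(a+3\eps)<c$, summing over $0\le j\le l$ shows that $\gamma_L(q,1)<0$. By \eqref{pplus}, $p_+(L)\ge q>q_0$.

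It remains to prove $(b)$ for $Q=Q_i$. In the second case of Lemma \ref{lem:place}$(b)$, $A=A_i$ in $\widehat B$ and we take $U=U_i$. In the first case, the smaller trees lie successively inside one another, all within $B(x_*,\delta_i\ell_i/10)$. We continue the insertions of Step 2 through them. If there are infinitely many, the resulting solutions are bounded in $W^{1,2}(B_Q)$ by the energy estimate, and they stabilize away from $x_*$. We let $U$ be their weak limit. In either case $U=U_i$ outside $B(x_*,\delta_i\ell_i/10)$.
\end{proof}

\subsection{Testing the functional calculus}
We need to know that functions of $L$ see the solution $U$. Assume that $\eps\le\frac1{4(n+3)}$. For each tree in Proposition \ref{prop:sing}, translate and dilate, together with the operator, the weights and the dyadic grid, so that
\begin{equation}\label{norm}
B_Q=B(0,\rho),\qquad\rho=\delta^{4\eps}.
\end{equation}
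Then $\widehat B=B(0,R_0)$ with $R_0\gtrsim\rho^{-n-2}$.

Call $g$ a \emph{test function} if $g=Z(x)g_0(|x|)$ with $g_0\in C_c^\infty(1,2)$. Then $L^jg=(-\Delta)^jg$ for all $j$. By symmetry, $G=\phi(-\Delta)g$ is $Z$ times a radial function. So $G=\xi Z+O(|x|^2)$ near $0$, for a number $\xi=\xi(\phi,g)$. If the kernel of $\phi(-\Delta)$ is a smooth function $\mathsf k(|x|)$ away from $0$, then
\begin{equation}\label{xi}
\xi(\phi,g)=-c_n\int_1^2\mathsf k'(r)\,g_0(r)\,r^n\,dr,\qquad c_n>0 .
\end{equation}

\begin{lemma}\label{lem:test}
Fix a test function $g$, constants $C_0,c_0>0$ and $J\in\mathbb N$. Let $\phi$ be holomorphic for $\re\zeta>0$, with $|\phi(\zeta)|\le C_0|\zeta|^{1/2}(1+|\zeta|)^J$ and $|\xi(\phi,g)|\ge c_0$. If $\delta$ is small enough, then, uniformly in $\phi$ and in the tree,
$$
\inf_{c\in\mathbb C}\fint_R|\phi(L)g-c|\gtrsim\rho\,\delta^{-a}\qquad\text{for every leaf }R .
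$$
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cutoff, equal to $1$ on $B(0,\rho)$ and supported in $B(0,2\rho)$. Extend $U$ by $Z$. For $G=\xi Z+O(|x|^2)$, define $G^\sharp=\xi U+(1-\chi)(G-\xi Z)$. The energy estimate and Poincar\'e's inequality give $\|U-Z\|_2\lesssim\rho^{1+n/2}$. Hence
$$
\|G^\sharp-G\|_2+\|\nabla(\chi(G-\xi Z))\|_2\lesssim\rho^{1+n/2}\|G\|_{C^2}.
$$

Let $\Gamma$ be the boundary of a sector of half-angle less than $\pi/2$ that strictly contains the numerical range of $A$. Put $\tilde g=(1-\Delta)^{J+2}g$, and $G_\zeta=(\zeta+\Delta)^{-1}\tilde g$ for $\zeta\in\Gamma$. Since $n\ge3$, we have $\|G_\zeta\|_{C^2}\lesssim(1+|\zeta|)^{-1}$, and $|\nabla G_\zeta(x)|\lesssim|x|^{1-n}$ for $|x|>4$. By Proposition \ref{prop:sing}$(a)$ and $(b)$,
$$
(\zeta-L)G_\zeta^\sharp-\tilde g=\zeta(G_\zeta^\sharp-G_\zeta)-\Delta\big(\chi(G_\zeta-\xi_\zeta Z)\big)+\dv\big(\one_{\{|x|>R_0\}}(A-I)\nabla G_\zeta\big).
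$$
The first term is supported in $B(0,2\rho)$. So the right side has $\dot W^{-1,2}$ norm at most $C\rho^{1+n/2}+CR_0^{1-n/2}\lesssim\rho^{1+n/2}$. By coercivity,
$$
\big\|\nabla\big((\zeta-L)^{-1}\tilde g-G_\zeta^\sharp\big)\big\|_2\lesssim\rho^{1+n/2},\qquad\zeta\in\Gamma .
$$
Integrate against $\phi(\zeta)(1+\zeta)^{-J-2}$ along $\Gamma$, and use Sobolev's and H\"older's inequalities. Since $G^\sharp=\xi U$ on $B_Q$, we obtain
$$
\Big(\fint_{B_Q}|\phi(L)g-\xi(\phi,g)U|^2\Big)^{1/2}\lesssim\rho^2 .
$$

The same estimate for $\zeta^j\phi(\zeta)$ shows that the $L^2$ averages of $L^j\phi(L)g$ on $B_Q$ are bounded. Therefore the chain $u_0=\phi(L)g-\xi U$, $u_j=L^j\phi(L)g$, has $b(Q)\lesssim\rho^2$. Lemma \ref{lem:chain}$(a)$ with $s=\infty$ gives, for every leaf,
$$
\fint_R|u_0|\lesssim\delta^{-a-3\eps}\rho^2=\delta^\eps\rho\,\delta^{-a}.
$$
On the other hand, $\inf_c\fint_R|\xi U-c|\gtrsim\delta^{-1-a}\ell(R)\approx\rho\,\delta^{-a}$ by Proposition \ref{prop:sing}$(b)$.
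\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

When $p>1$ we write $\sigma=w^{1-p'}$.

\subsection{Proof of Theorem \ref{thm:heat}, $(b)\Rightarrow(a)$}
We have $p_+(L^*)>p_0'$. By Proposition \ref{prop:growth}, $\gamma_{L^*}(s,\sigma)<0$ for some $s>p'$. Let $G=M_\sigma(|f/\sigma|^{s'})^{1/s'}$, with $M_\sigma$ the dyadic maximal operator with respect to $\sigma$. Let $h$ be supported in a dyadic cube $Q'$ with $\ell(Q')\approx t$. H\"older's inequality on each cube $Q$ of the same size, and \eqref{semi} for $L^*$, give
$$
\Big|\int e^{-t^2L}f\;\bar h\Big|\le\sum_Q\int_Q|f|\,|e^{-t^2L^*}h|\lesssim\Big(\fint_{Q'}|h|^2\Big)^{1/2}\sum_Qe^{-c\dist(Q,Q')^2/t^2}\int_QG\sigma .
$$
Hence $\N_\hh f\lesssim M(G\sigma)$, where $M$ is the Hardy--Littlewood maximal operator. Since $w\in A_p$, $\sigma^pw=\sigma$ and $s'<p$,
$$
\|\N_\hh f\|_{L^p(w)}\lesssim\|G\|_{L^p(\sigma)}\lesssim\|f/\sigma\|_{L^p(\sigma)}=\|f\|_{L^p(w)} .
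$$
Now \eqref{SN} and \eqref{heatcomp} bound all the Heat square functions.\qed

\subsection{Proof of Theorems \ref{thm:control} and \ref{thm:poisson}, $(b)\Rightarrow(a)$}
Put $V=(t^2L)^K(e^{-t\sqrt L}-e^{-t^2L})f$ and $F=(t^2L)^Ke^{-t^2L}f$. For $K\ge1$, clearly $\Sc_{K,\pp}f\le\A F+\A V$. By \cite[Lemma 3.5]{AHM}, for $K\ge0$,
$$
\mathrm G_{K,\pp}f\le\G_{K,\pp}f\lesssim K\,\A^2F+\A^2(t\nabla_{y,t}F)+\A^2V .
$$
In view of \eqref{angle} and \eqref{heatcomp}, it suffices to bound $\|\A^2V\|_{L^p(w)}$ by $\|\Sc_\hh f\|_{L^p(w)}$.

Let $H(\cdot,t)=(t^2L)^{K+1}e^{-t^2L}f$. Integrating by parts in the subordination formula, we get
$$
V(\cdot,t)=\int_0^\infty\omega(r)\,H(\cdot,t/r)\,\frac{dr}r,\qquad\omega(r)=2r^{2K}\big(\operatorname{erfc}(r/2)-\one_{\{r<1\}}\big).
$$
Here $|\omega(r)|\lesssim r^{2K+1}e^{-r^2/4}$. By Minkowski's inequality and a change of variables,
$$
\|\A^2V\|_{L^p(w)}\lesssim\int_0^\infty r^{2K+1-n/2}e^{-r^2/4}\,\|\A^{2r}H\|_{L^p(w)}\,\frac{dr}r .
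$$
Proposition \ref{prop:growth} gives $\gamma_L(s,w)<2K+1$ for some $s>p$. For $r\le\frac12$, apply Proposition \ref{prop:small} with some $\gamma<2K+1$. For $r>\frac12$, apply \eqref{angle} and \eqref{heatcomp}. The integral converges, which proves the implication in Theorem \ref{thm:control} and the last assertion of that theorem. Combining it with Theorem \ref{thm:heat} gives the implication in Theorem \ref{thm:poisson}.\qed

\subsection{Proof of Theorems \ref{thm:heat} and \ref{thm:poisson}, $(a)\Rightarrow(b)$}
In this subsection we obtain $w\in A_p$ and $\sigma\in\C(p',p_0',0)$. The remaining condition of Theorem \ref{thm:poisson} is obtained in the next one.

Let $T$ have order $K$. Put $j=K$ if $T$ is $\Sc_{K,\hh}$ or $\Sc_{K,\pp}$, and $j=K+1$ otherwise. Let
$$
\phi(\zeta)=\int_4^5\zeta^je^{-t^2\zeta}\,dt\qquad\text{or}\qquad\phi(\zeta)=\int_4^5\zeta^je^{-t\sqrt\zeta}\,dt,
$$
according to the semigroup. For any elliptic operator $L_1$, with square function $T$, and any fixed $g\in C_c^\infty(B(0,2))$,
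\begin{equation}\label{pair}
|\langle\phi(L_1)f,g\rangle|\lesssim\inf_{B(0,1)}Tf .
\end{equation}
When $j=K+1$, this follows after one integration by parts. The kernel of $\phi(-\Delta)$ is real, radial, real analytic and nonconstant.

\emph{The $A_p$ condition.} Take $L_1=-\Delta$, and choose a real $g$ with $\phi(-\Delta)g>0$ near $0$. By \eqref{pair}, translation and dilation, $\fint_Bf\lesssim Tf$ on $B$ for every ball $B$ and every $f\ge0$ supported in $B$. So the averaging operators are uniformly bounded on $L^p(w)$, that is, $w\in A_p$.

\emph{The condition on $\sigma$.} Let $E_0\ne\emptyset$ and $0<a<\aa_{p_0'}(\cd(E_0))$; if there is no such $a$, then \eqref{class} is trivial for $E_0$. Take $L$ from Proposition \ref{prop:sing} with $v=\sigma$ and $q_0=p_0'$. The operator $L_1=L^*$ has $p_-(L_1)<p_0$ and $p_+(L_1)=\infty$, so hypothesis $(a)$ applies to it.

Normalize as in \eqref{norm}, and let $F$ be the union of the leaves. By \eqref{xi} there is a test function $g$ with $\xi(\phi,g)\ne0$. Put
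$$
f=\sum_{R\text{ leaf}}\frac{\sigma(R)}{|R|}\,\operatorname{sgn}(\phi(L)g)\,\one_R .
$$
Since $w\in A_p$, we have $\|f\|_{L^p(w)}^p\lesssim\sigma(F)$. By Lemma \ref{lem:test},
$$
\langle\phi(L_1)f,g\rangle=\langle f,\phi(L)g\rangle\gtrsim\rho\,\delta^{-a}\sigma(F).
$$
So \eqref{pair} and $(a)$ give $\rho\,\delta^{-a}\sigma(F)\,w(B(0,1))^{1/p}\lesssim\sigma(F)^{1/p}$. Since $w(B(0,1))^{1/p}\sigma(B(0,1))^{1/p'}\ge|B(0,1)|$, this yields
$$
\rho\,\delta^{-a}\Big(\frac{\sigma(F)}{\sigma(B(0,1))}\Big)^{1/p'}\lesssim1 .
$$
Now $\sigma(F)\ge\delta^{\cd_\sigma(E_0)+\eps}\sigma(Q)$, and $\sigma(Q)\gtrsim\rho^D\sigma(B(0,1))$, where $D$ is a doubling exponent of $\sigma$. Letting $\delta\to0$, we find $\cd_\sigma(E_0)\ge p'a-C\eps$, with $C$ depending only on $p$ and $D$. Since $\eps$ and $a$ are arbitrary, $\sigma\in\C(p',p_0',0)$. This completes the proof of Theorem \ref{thm:heat}.\qed

\subsection{End of the proof of Theorems \ref{thm:poisson} and \ref{thm:control}}
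In both theorems we now know that $w\in A_\infty$, and we must show that $(a)$ implies $w\in\C(p,q_0,2K+1)$. Let $E_0\ne\emptyset$ and $0<a<\aa_{q_0}(\cd(E_0))$. Take $L$ from Proposition \ref{prop:sing} with $v=w$. Since $p_-(L)=1$ and $p_+(L)>q_0$, hypothesis $(a)$ applies to it. Normalize as in \eqref{norm}.

Let $g=(-\Delta)^Jg_1=L^Jg_1$, where $g_1$ is a test function and $J$ is large. The $L^2$ off-diagonal estimates give $\N_\hh g(x)\lesssim(1+|x|)^{-2J}$. For $t\le1$ one uses that $g$ is bounded, and for $t\ge1$ that $e^{-t^2L}g=t^{-2J}(t^2L)^Je^{-t^2L}g_1$. By \eqref{SN} and doubling,
$$
\|g\|_{L^p(w)}+\|\G_\hh g\|_{L^p(w)}\lesssim w(B(0,1))^{1/p}.
$$
So either version of $(a)$ gives $\|Tg\|_{L^p(w)}\lesssim w(B(0,1))^{1/p}$.

Put $\phi_t(\zeta)=\zeta^K(1-e^{-t\sqrt\zeta})/t$, so that $|\phi_t(\zeta)|\le|\zeta|^{K+1/2}$. Since $L^Kg$ vanishes on $B(0,1)$,
$$
(t^2L)^Ke^{-t\sqrt L}g=-t^{2K+1}\phi_t(L)g\qquad\text{on }B(0,1).
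$$
As $t\to0$, we have $\xi(\phi_t,g)\to\xi(\zeta^{K+J+1/2},g_1)$. Away from $0$, the kernel of $(-\Delta)^{K+J+1/2}$ is a nonzero multiple of $|x|^{-n-2K-2J-1}$. By \eqref{xi}, we can therefore choose $g_1$ so that this limit is not zero.

Let $R$ be a leaf and $x\in R$. If $2\sqrt n\,\ell(R)\le t\le4\sqrt n\,\ell(R)$, then $R\subset B(x,t)$ and $t\approx\rho\delta$. Apply Lemma \ref{lem:test} to $\phi_t$, together with Poincar\'e's inequality if $T$ involves a gradient. For small $\delta$ we get
$$
Tg\gtrsim(\rho\delta)^{2K+1}\rho\,\delta^{-a}\qquad\text{on the union $F$ of the leaves.}
$$
Consequently $\rho^{2K+2}\delta^{2K+1-a}w(F)^{1/p}\lesssim w(B(0,1))^{1/p}$. As before, we use $w(F)\ge\delta^{\cd_w(E_0)+\eps}w(Q)$ and doubling, and let $\delta\to0$. This gives
$$
\cd_w(E_0)\ge p\,(a-2K-1)-C\eps,
$$
with $C$ independent of $\eps$. Since $\eps$ and $a$ are arbitrary, $w\in\C(p,q_0,2K+1)$.\qed

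\end{document}
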